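\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorems \ref{thm:alg} and \ref{thm:main}}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\cl}{cl}

\title[Platform algebras and bordered Floer homology]{On Chen--Khovanov platform algebras and bordered Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

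\begin{document}

\begin{abstract}
We filter the bordered Floer strands algebra of a double branched cover of the disk, for any number of moving strands. The associated graded algebra is the derived endomorphism algebra of the standard modules over a Chen--Khovanov--Stroppel algebra. We also filter the bordered bimodule of the double branched cover of any tangle, so that its associated graded is the Chen--Khovanov bimodule. For braids this proves a conjecture of Auroux, Grigsby and Wehrli. The filtered bimodule is a tangle invariant.
\end{abstract}
\maketitle

\section{Introduction}

Khovanov homology comes from representation theory, and Heegaard Floer homology from symplectic geometry. Even so, Ozsv\'ath and Szab\'o \cite{OS} found a spectral sequence from the Khovanov homology of a link to the Floer homology of its double branched cover.

Both theories extend to tangles, and both assign to $n$ endpoints a family of algebras indexed by $0\le k\le n$. On one side are the platform algebras $A^{k,n-k}$ of Chen--Khovanov \cite{CK} and Stroppel \cite{St}. On the other are the algebras $\cA(\cZ_n,k)$ of bordered Floer homology with $k$ moving strands \cite{LOT1,Z1}. Auroux, Grigsby and Wehrli compared the two for $k=1$, where $A^{1,n-1}$ is the Khovanov--Seidel quiver algebra.

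\begin{theorem}[{\cite[Thms.~5.1, 6.1]{AGW}}]\label{thm:AGW}
The algebra $\cA(\cZ_n,1)$ has a filtration whose associated graded is the Ext algebra of the standard $A^{1,n-1}$--modules. For each braid, the one-strand bordered bimodule of the double branched cover has a filtration whose associated graded is quasi-isomorphic, as an ungraded bimodule, to the Khovanov--Seidel bimodule.
\end{theorem}

They conjectured \cite[Sec.~1]{AGW} that this generalizes to every $k$, with the Ext algebra of the standard $A^{k,n-k}$--modules on the Khovanov side. Their proof relies on the formality of the Ext algebra for $k=1$, and formality fails in general (see \cite{KS} and \cite[Appendix]{MS}).

We know of no earlier proof of the conjecture, but there is closely related work. Lipshitz, Ozsv\'ath and Thurston \cite{LOT4} recovered the spectral sequence of a link from bordered bimodules. Cohen \cite{Co} showed that the bordered analogues of Khovanov's arc algebras are nontrivial $A_\infty$ deformations of them. Mak and Smith \cite{MS} realized $A^{k,n-k}$ in a Fukaya--Seidel category, in characteristic zero. Eberhardt and Stroppel \cite{ES} computed the Ext groups of standard objects from complexes of decorated diagrams, and announced an upgrade to a dg algebra. Colin, Honda and Tian introduced a strands-type dg algebra and conjectured that it models the Ext algebra \cite[Conj.~1.2.4]{CHT}. Our associated graded algebra is of the same kind as these last two, though we have not matched the presentations.

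In this paper we prove the conjecture and extend it to tangles. For an oriented tangle $T$, and with coefficients in $\F=\mathbb Z/2$, we compare two objects:
\begin{enumerate}
\item the Chen--Khovanov invariant $\cM^{Kh}_T$, written as a bimodule over the derived endomorphism algebras $B^{Kh}_{n,k}$ of the standard modules;
\item the bordered bimodule $\cM^{HF}_T$ of the double branched cover of $T$.
\end{enumerate}

\begin{theoremA}
For all $0\le k\le n$, the algebra $\cA(\cZ_n,k)$ has an explicit filtration whose associated graded is quasi-isomorphic to $B^{Kh}_{n,k}$. For every $T$ and every $k$, there is a filtered model of $\cM^{HF}_T$ whose associated graded is quasi-isomorphic to $\cM^{Kh}_T$. Both identifications respect the bigradings. The filtered quasi-isomorphism type is an invariant of $T$, compatible with composition of tangles.
\end{theoremA}

The invariance goes beyond Theorem \ref{thm:AGW} even for $k=1$, since the filtration there is built from a chosen braid word. For links we obtain a quantum filtration on a Heegaard Floer complex, with strong constraints on the bidegrees of the differentials (Corollary \ref{cor:links}). We do not prove that the resulting spectral sequence agrees with that of \cite{OS}, and we do not treat integer coefficients.

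The proof uses one dg algebra over $\F[t,u]$ that specializes to both sides. Over this algebra a cup is a strict dg functor, given by a $2\times2$ matrix. Caps and crossings are then determined by adjunction, so no higher products have to be computed.

The paper is organized as follows. Section \ref{sec:prelim} fixes the algebraic conventions. Sections \ref{sec:Kh} and \ref{sec:HF} describe the Khovanov and Floer sides. Section \ref{sec:alg} compares the algebras, and Section \ref{sec:mod} the bimodules. Section \ref{sec:ex} shows that, unlike for $k=1$, the spectral sequence of the algebra need not collapse.

\section{Algebraic preliminaries}\label{sec:prelim}

Bidegrees are written (cohomological, internal), and differentials have bidegree $(1,0)$. We write $[1]$ for the cohomological shift and $\sh1$ for the upward internal shift. Put
\[R=\F[t,u],\qquad |t|=(-1,2),\qquad |u|=(-3,2).\]
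A complex $M$ of finitely generated free bigraded $R$--modules has a bigraded specialization $M|_0=M/(t,u)$ and an ungraded specialization $M|_1=M/(t-1,u-1)$. The images of the elements of internal degree at most $p$ form a bounded increasing filtration of $M|_1$, and
\begin{equation}\label{eq:gr}
\mathrm{gr}(M|_1)=M|_0.
\end{equation}
The same applies to algebras and bimodules.

\begin{lemma}\label{lem:lift}
\textup{(a)} Fix a homogeneous basis of $M$. A homogeneous element involves a basis vector if and only if its image in $M|_1$ does. In particular, homogeneous identities can be checked in $M|_1$.

\textup{(b)} If $f$ is a chain map and $f|_0$ is a quasi-isomorphism, then $f$ is a homotopy equivalence over $R$. Hence $f|_1$ is a filtered homotopy equivalence.
\end{lemma}

\begin{proof}
(a) Distinct monomials $t^au^b$ have distinct bidegrees.

(b) Filter $\Cone(f)$ by the subcomplexes generated in internal degree at most $p$. Each subquotient is $R$ tensored with a summand of $\Cone(f|_0)$, so it is contractible.
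\end{proof}

Let $\Bbbk$ be $R$ or $\F$; over $\F$ we also allow ungraded objects. A differential category over $\Bbbk$ is \emph{directed} if its objects $Q_I$ are indexed by a finite poset, its morphism complexes are free of finite rank, $\hom(Q_I,Q_I)=\Bbbk$, and $\hom(Q_I,Q_J)=0$ unless $I\ge J$. We identify it with the algebra formed by all its morphisms. We write $\Tw$ for twisted complexes, $\Hom$ for the total homology of $\hom$, and $\Hom^r$ for the part in cohomological degree $r$.

A \emph{functor} $F$ will always be given by a bimodule $\bigoplus\hom(Q_I,FQ_J)$ that is free of finite rank over $\Bbbk$. A \emph{natural transformation} is a morphism in the derived category of bimodules. It is invertible if it is invertible on each $Q_I$. Reduced bar complexes of directed categories are finite. Therefore compositions, cones and both adjoints of functors exist in this class, and they commute with specialization. By Lemma \ref{lem:lift}(b), applied to the unit and counit, a functor $F$ over $R$ is an equivalence if $F|_0$ is.

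If $\Phi$ has right adjoint $\Psi$, its \emph{twist} is $\Theta_\Phi=\Cone(\varepsilon\colon\Phi\Psi\to\Id)$, where $\varepsilon$ is the counit (cf.\ \cite{AL}). By uniqueness of adjoints, if $G,G'$ are equivalences then
\begin{equation}\label{eq:conj}
G\Phi_1\cong\Phi_2G'\quad\Longrightarrow\quad G\,\Theta_{\Phi_1}\cong\Theta_{\Phi_2}G.
\end{equation}

\begin{lemma}\label{lem:twist}
Let $\Bbbk=\F$, and suppose that each $\Psi Q_I$ is zero or a shift of some $Q_J$. Let $\theta\colon\Phi\Psi\to\Id$ be a homogeneous natural transformation whose cone is an equivalence. Then $\Cone(\theta)\cong\Theta_\Phi$.
\end{lemma}

\begin{proof}
By adjunction, $\theta=\varepsilon\circ\Phi(\eta)$ for an endomorphism $\eta$ of $\Psi$. Suppose $\Psi Q_I\neq0$. Then $\Phi\Psi Q_I\ne0$, and $\eta_{Q_I}$ is $0$ or the identity. If it were $0$, then $\Cone(\theta)Q_I$ would be a direct sum of two nonzero objects. But its endomorphism ring is $\F$, because $\Cone(\theta)$ is an equivalence. So $\eta$ is invertible.
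\end{proof}

\section{Chen--Khovanov algebras and bimodules}\label{sec:Kh}

\subsection{Cup diagrams}
Let $\Lambda_{n,k}$ be the set of $k$--element subsets of $[n]=\{1,\dots,n\}$. Write $I\ge J$ if, for each $r$, the $r$th element of $I$ is at least the $r$th element of $J$. Given $1\le i<n$, let $p\mapsto\hat p$ be the increasing bijection $[n-2]\to[n]\setminus\{i,i+1\}$. For $J\in\Lambda_{n-2,k-1}$ put
\[J_+=\hat J\cup\{i+1\},\qquad J_-=\hat J\cup\{i\}.\]

Each $\lambda\in\Lambda_{n,k}$ has a cup diagram. That of $\{1,\dots,k\}$ consists of rays. That of $\lambda_+$ is obtained from that of $\lambda$ by inserting a cup joining $i$ and $i+1$. Put $d_{\lambda I}=q^r$ if $I$ is obtained from $\lambda$ by replacing the right endpoints of $r$ cups by their left endpoints. Put $d_{\lambda I}=0$ otherwise. The matrix $(d_{\lambda I})$ is unitriangular.

\subsection{The arc algebra}
Call $\lambda\in\Lambda_{2m,m}$ \emph{closed} if its diagram has no rays, that is, if it is a crossingless matching. Two closed diagrams glue to $c(\lambda,\mu)$ circles. Let $S=\F[X_1,\dots,X_{2m}]$ with $\deg X_p=2$. Let $S_{\lambda\mu}$ be its quotient by all $X_p^2$, and by $X_p+X_{p'}$ for $p,p'$ on the same circle.

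Khovanov's arc algebra $H^m$ \cite{Kh} is a graded category whose objects are the closed diagrams. It has the following properties.
\begin{itemize}
\item[(H1)] Composition is $S$--bilinear. The space $\Hom(\lambda,\mu)$ is free of rank one over $S_{\lambda\mu}$, on a generator $1_{\mu\lambda}$ of degree $m-c(\lambda,\mu)$.
\item[(H2)] If $\lambda$ and $\mu$ differ by one saddle, then $1_{\lambda\mu}1_{\mu\lambda}\ne0$.
\end{itemize}
Over $\F$ these properties characterize $H^m$. (Reduction to single saddles is also used in the symplectic setting, in \cite{AS,MS}.)

\begin{lemma}\label{lem:arc}
A graded category on the same objects that satisfies \textup{(H1)} and \textup{(H2)} is isomorphic to $H^m$, by the $S$--linear maps matching the generators.
\end{lemma}

\begin{proof}
We show that (H1) and (H2) determine all products. Let $\lambda,\mu$ differ by a saddle, and let $p,p'$ lie on the two cups of $\lambda$ that it changes. The element $1_{\lambda\mu}1_{\mu\lambda}\in S_{\lambda\lambda}$ is nonzero, has degree $2$, and is annihilated by $X_p+X_{p'}$. So it equals $X_p+X_{p'}$.

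Let $\nu$ be any closed diagram. Suppose the saddle merges two circles of the pair $(\lambda,\nu)$. Then $1_{\lambda\mu}1_{\mu\lambda}1_{\lambda\nu}=(X_p+X_{p'})1_{\lambda\nu}\neq0$. For degree reasons, $1_{\mu\lambda}1_{\lambda\nu}=1_{\mu\nu}$. If instead the saddle splits a circle, the reverse saddle is a merge. Then $1_{\lambda\nu}=1_{\lambda\mu}1_{\mu\nu}$, so $1_{\mu\lambda}1_{\lambda\nu}=(1_{\mu\lambda}1_{\lambda\mu})1_{\mu\nu}$ is again determined.

It remains to write each $1_{\mu\nu}$ with $\mu\ne\nu$ as a product of saddles. Choose an innermost cup of $\nu$ not belonging to $\mu$. A saddle on $\mu$ creates this cup and yields $\lambda$ with $c(\lambda,\nu)=c(\mu,\nu)+1$. Then $1_{\mu\nu}=1_{\mu\lambda}1_{\lambda\nu}$, and we induct.
\end{proof}

\subsection{Platform algebras and their bimodules}
For $\lambda\in\Lambda_{n,k}$, the subset
\[\cl\lambda=(\lambda+k)\cup\{n+k+1,\dots,2n\}\in\Lambda_{2n,n}\]
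is closed. The first $k$ points and the last $n-k$ points are the two \emph{platforms}. The algebra $A=A^{k,n-k}$ of \cite{CK} is the full subcategory of $H^n$ on the objects $\cl\lambda$, modulo an ideal. The ideal is spanned by the multiples of $X_p$ for $p$ on a platform, and by the spaces $\Hom(\cl\lambda,\cl\mu)$ in which some circle meets one platform twice.

We label the objects of $A$ by $\lambda$ and the non-platform points by $[n]$. The basis of oriented circle diagrams \cite{BS} gives
\begin{equation}\label{eq:dim}
\dim_q\Hom_A(\lambda,\mu)=\sum_I d_{\lambda I}d_{\mu I}.
\end{equation}
For closed $\lambda,\mu\in\Lambda_{2m,m}$ this sum is $q^{m-c}(1+q^2)^c$, where $c=c(\lambda,\mu)$. The \emph{standard module} $\Delta_I$ is the largest quotient of the $I$th indecomposable projective whose composition factors all have labels $\mu\ge I$.

Inserting a cup defines a functor $\phi_i\colon A^{k-1,n-k-1}\to A^{k,n-k}$ with
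\[\lambda\mapsto\lambda_+,\qquad 1_{\mu\lambda}\mapsto1_{\mu_+\lambda_+},\qquad X_p\mapsto X_{\hat p}.\]
Let $T$ be an oriented tangle with $n$ bottom and $n'$ top endpoints, and put $k'=k+(n'-n)/2$. Chen and Khovanov \cite{CK} define a functor $C_T$ from complexes of $A^{k,n-k}$--modules to complexes of $A^{k',n'-k'}$--modules. It is given by a complex of bimodules, is an isotopy invariant, and respects composition. Up to shifts, a cup and a cap act by induction and restriction along $\phi_i$. The two crossings act by mutually inverse equivalences. One of them, which we call $\sigma_i$, acts by the cone of the saddle map $\mathrm{cup}\circ\mathrm{cap}\to\Id$.

With $\Delta=\bigoplus_I\Delta_I$, put
\[B^{Kh}_{n,k}=\RHom_A(\Delta,\Delta),\qquad \cM^{Kh}_T=\RHom(\Delta,C_T\Delta).\]
For $k=1$ and $T$ a braid, these are the objects of \cite[Sec.~3]{AGW}.

\section{Bordered Floer algebras and bimodules}\label{sec:HF}

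\subsection{The strands algebra and its deformation}
Let $\Sigma_n$ be the double cover of the disk branched at $n$ points, parametrized as in \cite[Sec.~4.1]{AGW}. Its arc diagram $\cZ_n$ consists of a red and a blue interval, each with $n$ points, the $p$th points being matched.

Consider first the algebra spanned by permutations of $k$ strands, with each strand colored red or blue. The product is concatenation. It is zero if the colors do not match, or if two strands of one color cross twice. The differential is the sum of all resolutions of a crossing between strands of one color, again discarding such double crossings.

Let $s_w$ be the sum of all colorings of the permutation $w$, and write $s_j$ for $w=(j,j+1)$. Let $x_j$, a \emph{dot}, be the sum of the colorings of the identity in which strand $j$ is red. The elements $x^\epsilon s_w$, for $\epsilon\in\{0,1\}^k$, form a basis. The $x_j$ commute, the $s_j$ satisfy the braid relations, and the following hold with $t=u=1$:
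\begin{equation}\label{eq:rel}
\begin{gathered}
s_jx_l=x_{s_j(l)}s_j,\qquad x_j^2=tx_j,\qquad s_j^2=u(x_j+x_{j+1}),\\
dx_j=0,\qquad ds_j=t+x_j+x_{j+1}.
\end{gathered}
\end{equation}

Let $W_k$ be the $R$--algebra presented by these relations, with $|x_j|=(-1,2)$ and $|s_j|=(-2,2)$. The elements $x^\epsilon s_w$ span it. They are independent, since a homogeneous relation among them would survive at $t=u=1$. Thus $W_k|_1$ is the colored algebra. By Lemma \ref{lem:lift}(a), $d$ is a well-defined differential on $W_k$.

Given $I,J\in\Lambda_{n,k}$, regard a permutation as a bijection $I\to J$. Call a basis element of $W_k$ \emph{admissible} if each strand $p\to p'$ has $p'\le p$, and no horizontal strand $p\to p$ is dotted. Let $\cB(I,J)\subset W_k$ be the span of the admissible elements. Add $\bigl(\sum_{p\in I}p-\sum_{p\in J}p\bigr)\cdot(1,-1)$ to all bidegrees in $\cB(I,J)$.

At $t=u=1$ this is the definition of the strands algebra \cite{LOT1,Z1}: each moving strand lies on one of the two intervals, and each horizontal strand is summed over both. By Lemma \ref{lem:lift}(a), the spaces $\cB(I,J)$ are therefore closed under the product and the differential. They form a directed category $\cB=\cB_{n,k}$, with $\hom(Q_I,Q_J)=\cB(I,J)$ and
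\[\cB_{n,k}|_1=\cA(\cZ_n,k).\]
Up to reindexing on each summand, the induced filtration counts dots plus crossings. For $k=1$ it is the filtration of \cite{AGW}. If $k<0$ or $k>n$, the category is empty.

\subsection{Cups and caps}
Fix $i$. The unit of $W_k$ gives a morphism $e\colon Q_{J_+}\to Q_{J_-}$, whose only moving strand is $i+1\to i$. Dotting this strand gives a morphism $y$. Their bidegrees are $(1,-1)$ and $(0,1)$.

For a basis element $a\in\cB_{n-2,k-1}(J,J')$, let $\iota(a)\in W_k$ be obtained by inserting an undotted horizontal strand at $i$ or at $i+1$. Both choices give the same element of $W_k$, which lies in $\cB(J_+,J'_+)$ and in $\cB(J_-,J'_-)$. A strand crossing the new one gains one crossing and two units of length, so $\iota$ preserves bidegrees. Since all strands move downward, none can cross the new one twice. So $\iota$ is multiplicative.

Put $h(a)=d\iota(a)+\iota(da)\in W_k$. A horizontal strand never obstructs the resolution of a crossing between two other strands. So at $t=u=1$, $h(a)$ is the sum of the resolutions of crossings with the new strand. Each of these breaks a strand $p\to p'$, with $p>i+1$ and $p'<i$, into $p\to i+1$ and $i\to p'$. Hence $h(a)\in\cB(J_-,J'_+)$.

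We have $h(ab)=h(a)\iota(b)+\iota(a)h(b)$ and $dh=hd$. It follows that
\[\Phi_iQ_J=\bigl(Q_{J_+}\xrightarrow{\ e\ }Q_{J_-}\sh1\bigr),\qquad
\Phi_i(a)=\begin{pmatrix}\iota(a)&h(a)\\0&\iota(a)\end{pmatrix}\]
defines a dg functor $\Phi=\Phi_i\colon\Tw\cB_{n-2,k-1}\to\Tw\cB_{n,k}$. (For $k=1$ this cone appears in \cite[Sec.~3]{AGW}.) Let $\Psi=\Psi_i$ be its right adjoint, $\Psi'=\Psi'_i$ its left adjoint, and $\Theta_i$ its twist.

Let $\pi\colon\Phi Q_J\to Q_{J_+}$ be the projection and $\omega\colon Q_{J_-}\sh1\to\Phi Q_J$ the inclusion. Put
\[\pi_+=\pi,\qquad\pi_-=y\pi,\qquad\omega_+=\omega y,\qquad\omega_-=\omega.\]

The complex $\hom(\Phi Q_J,Q_I)$ is the cone of the inclusion $\cB(J_-,I)\subset\cB(J_+,I)$ of subspaces of $W_k$. It therefore maps quasi-isomorphically onto
\[N_i(J,I)=\cB(J_+,I)/\cB(J_-,I).\]
This is a map of bimodules, where $a$ acts on $N_i$ through $\iota(a)$. So $N_i$ represents $\Psi_i$. A basis of $N_i$ consists of the diagrams in which the strand starting at $i+1$ is either horizontal (\emph{type $+$}), or dotted and ends at $i$ (\emph{type $-$}).

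\begin{lemma}\label{lem:cap}
For every twisted complex $M$, the maps
\begin{align*}
\hom(M,Q_J)&\to\hom(\Phi M,Q_{J_\pm}),& f&\mapsto\pi_\pm\Phi(f),\\
\hom(Q_J,M)&\to\hom(Q_{J_\pm},\Phi M),& f&\mapsto\Phi(f)\,\omega_\pm
\end{align*}
are quasi-isomorphisms. If $I$ is not of the form $J_\pm$, then $\hom(\Phi M,Q_I)$ and $\hom(Q_I,\Phi M)$ are acyclic. The same holds after specialization.
\end{lemma}

\begin{proof}
We may take $M=Q_{J'}$. The basis of $N_i(J',J_+)$ consists of the elements $\iota(a)$, and that of $N_i(J',J_-)$ of the elements $y\iota(a)$. This proves the first assertion. If $I$ contains neither $i$ nor $i+1$, then $N_i(J',I)=0$.

Suppose $I$ contains both. A diagram of type $+$ then has a strand $p\to i$ with $p>i+1$. Resolving its crossing with the horizontal strand gives the diagram of type $-$ with a strand $p\to i+1$ carrying the same decoration. The coefficient is $1$, by bidegree. No other resolution changes the type. So the component of $d$ from type $+$ to type $-$ is a bijection of bases, and $N_i(J',I)$ is contractible.

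Rotating all diagrams through $180^\circ$ reverses composition and exchanges $\pi_\pm$ with $\omega_\mp$. This gives the remaining assertions.
\end{proof}

In particular,
\begin{equation}\label{eq:Psi}
\Psi Q_{J_+}\cong Q_J,\qquad \Psi Q_{J_-}\cong Q_J\sh1,\qquad \Psi'Q_{J_\pm}\cong\Psi Q_{J_\pm}\sh{-2},
\end{equation}
and both adjoints kill the other $Q_I$.

\subsection{Bordered Floer bimodules}
The double branched cover $\Sigma(T)$ is a bordered sutured cobordism between $\Sigma_n$ and $\Sigma_{n'}$. Let $\cM^{HF}_T$ be the weight $k$ summand of $\cA\boxtimes\widehat{BSDA}(\Sigma(T))$. For a braid this is the $k$--strand part of the bimodule $\widehat{CFDA}$ considered in \cite{AGW}. We use three standard facts.

\begin{itemize}
\item[(F1)] The bimodule is an invariant of the cobordism. Gluing corresponds to the derived tensor product, and a product cobordism gives $\cA$ \cite{LOT2,Z1}.
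\item[(F2)] For a nice diagram, $\widehat{BSAA}$ is a differential bimodule. Its differential counts empty bigons and rectangles, and a chord acts by counting empty half-strips. For the Auroux--Zarev diagram $AZ$, this bimodule is $\cA$ \cite{Au,LOT3,Z2}.
\item[(F3)] Let $P_i\subset\Sigma_n$ be the circle covering the segment between branch points $i$ and $i+1$. For one of the two Dehn twists along $P_i$, the bimodule is the cone of a morphism $\cM^{HF}_{\mathrm{cup}\circ\mathrm{cap}}\to\cA$.
\end{itemize}

Fact (F3) is the surgery triangle, proved for closed surfaces in \cite[I, Thm.~2]{LOT4}. To obtain it here, drill out of $\Sigma_n\times[0,1]$ the curve $P_i\times\{\frac12\}$ and an arc joining it to a suture. Then pair the resulting trimodule with the exact triangle of bordered solid tori \cite[Sec.~11.2]{LOT1}. The $0$--surgery is the cover of $\mathrm{cup}\circ\mathrm{cap}$. As in \cite[Sec.~4.2]{AGW}, we orient the covers so that the twist in (F3) is the lift of $\sigma_i$. The other convention would replace $T$ by its mirror.

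\begin{proposition}\label{prop:HF}
The bimodules $\cM^{HF}$ of the cup, the cap and the crossing $\sigma_i$ are $\Phi_i|_1$, $\Psi_i|_1$ and $\Theta_i|_1$.
\end{proposition}

\begin{proof}
The diagram $AZ$ is the double cover of a disk branched at the points $(p,p)$, $p\in[n]$. The $\beta$--arcs cover the rows $\{(p,z):z\le p\}$, and the $\alpha$--arcs cover the columns $\{(z,p):z\ge p\}$. For $p>p'$, the two lifts of $(p,p')$ represent the red and blue strands $p\to p'$. The branch points represent horizontal strands. The regions meeting the diagonal between branch points contain sutures.

The cover of a cap is a $2$--handle attached along $P_i$. So the union of this cover with $AZ$ has the following diagram: delete rows $i$ and $i+1$, and add $P_i$ as a $\beta$--circle. This diagram is nice. The circle $P_i$ meets the $\alpha$--arcs only at $(i+1,i+1)$ and $(i,i)$. Matching these points with types $+$ and $-$ identifies the generators with a basis of $N_i|_1$.

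Only two regions adjacent to $P_i$ avoid the sutures. They lie between columns $i$ and $i+1$, one in each color. So there are two kinds of domain with a corner on $P_i$, each occurring in both colors.
\begin{itemize}
\item The rectangle with corners $(i+1,i+1)$, $(p,i)$, $(i,i)$, $(p,i+1)$. It gives the type-changing resolution in the proof of Lemma \ref{lem:cap}.
\item The half-strip between the two columns. It gives the action of the strand $i+1\to i$, which takes type $+$ to type $-$.
\end{itemize}
These are exactly the nonzero operations of $N_i|_1$ that change the strand starting at $i+1$. All other domains are domains of $AZ$ with no corner on the deleted rows, and none has a branch point in its interior. They give the remaining operations of $N_i|_1$. Single chords generate $\cA$, as one sees by moving first the strand with the lowest endpoint. So the cap has bimodule $N_i|_1$, by (F1) and (F2).

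The transposed diagram gives the cup. Its bimodule is the rotated version of $N_i|_1$, which represents $\Phi_i|_1$.

By (F3), the crossing is now the cone of a map $(\Phi_i\Psi_i)|_1\to\Id$. It is an equivalence by (F1). By \eqref{eq:Psi} and Lemma \ref{lem:twist}, it is $\Theta_i|_1$.
\end{proof}

\section{A spectral sequence from the Ext algebra to the strands algebra}\label{sec:alg}

Put $\cE=\cB_{n,k}|_0=\mathrm{gr}\,\cA(\cZ_n,k)$. Throughout this section we work over $\cE$.

\begin{theorem}\label{thm:alg}
There are bigraded dg Morita equivalences between $\cE$ and $A^{k,n-k}$, for all $n$ and $k$, that take $Q_I$ to $\Delta_I$ and $\Phi_i$ to induction along $\phi_i$. In particular, $\mathrm{gr}\,\cA(\cZ_n,k)$ is quasi-isomorphic to $B^{Kh}_{n,k}$ as a bigraded dg algebra.
\end{theorem}

We will construct the projective $A$--modules inside $\Tw\cE$ and recognize their endomorphism algebra with Lemma \ref{lem:arc}.

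\subsection{The action of the polynomial ring}
For $p\in[n]$, let $x_p^I\in W_k$ be the dot at the position of $p$ in $I$, or $0$ if $p\notin I$. For $a\in\cE(I,J)$ put
\[D_p(a)=x_p^Ja+ax_p^I.\]
The two terms cancel when $a$ has a horizontal strand at $p$. So $D_p(a)\in\cE(I,J)$, and $D_p$ is a derivation commuting with $d$.

On a twisted complex $(M,\delta)$ put $X_p=D_p(\delta)$, which has bidegree $(0,2)$. Applying $D_p$ to $d\delta+\delta^2=0$ shows that $X_p$ is closed. Applying $D_p$ to the equation for a closed morphism $f$ shows that $X_pf+fX_p$ is the boundary of $D_p(f)$. So the $X_p$ act centrally on $\Hom$.

\begin{lemma}\label{lem:dots}
\textup{(a)} On $\Phi_iM$ we have $X_{\hat p}=\Phi_i(X_p)$, $X_i=X_{i+1}$ and $X_i^2=0$. On $\Phi_iQ_J$ we have $X_i=\omega y\pi=\omega_\pm\pi_\pm$.

\textup{(b)} The map $(f,g)\mapsto\Phi_if+X_i\Phi_ig$ is an isomorphism
\[\Hom(M,M')^{\oplus2}\to\Hom(\Phi_iM,\Phi_iM').\]
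\end{lemma}

\begin{proof}
(a) The twisted differential of $\Phi_iM$ is $e+\Phi_i(\delta)$. We have $D_{\hat p}(e)=0$, $D_{\hat p}\iota=\iota D_p$ and $D_{\hat p}h=hD_p$. This gives the first claim.

Let $x$ denote the dot at the inserted position. It commutes with $\iota(a)$, and hence with $h(a)$. So $X_i$ and $X_{i+1}$ both have off-diagonal entries $xe=y$ and $xh(\delta)$, and zero diagonal entries. The other claims follow, since $x^2=0$.

(b) By the five lemma we may take $M'=Q_J$. Then $\pi\Phi_i(f)=\pi_+\Phi_i(f)$ and $X_i\Phi_i(g)=\omega\pi_-\Phi_i(g)$. Apply Lemma \ref{lem:cap} to the long exact sequence of the triangle $Q_{J_-}\sh1\to\Phi_iQ_J\to Q_{J_+}$.
\end{proof}

\subsection{Projective objects}
Call an object \emph{$Q$--filtered} if it is an iterated extension of objects $Q_I\sh r$, with no cohomological shifts. Call it \emph{projective} if in addition $\Hom^r(M,Q_I)=0$ for all $I$ and all $r\ne0$.

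Put $P_\lambda=Q_\lambda$ for $\lambda=\{1,\dots,k\}$. Any other $\lambda$ equals $\lambda'_+$ for some $i$. Choose such an $i$, and put $P_\lambda=\Phi_iP_{\lambda'}$.

\begin{lemma}\label{lem:proj}
\textup{(a)} The object $P_\lambda$ is projective. Both the graded multiplicity of $Q_I$ in $P_\lambda$ and $\dim_q\Hom(P_\lambda,Q_I)$ equal $d_{\lambda I}$.

\textup{(b)} Every projective object is a direct sum of objects $P_\lambda\sh r$, determined by its multiplicities. In particular $P_\lambda$ is independent of the choices.
\end{lemma}

\begin{proof}
(a) For $\lambda=\{1,\dots,k\}$ use directedness. The inductive step follows from the definition of $\Phi_i$ and Lemma \ref{lem:cap}.

(b) By (a), $\Hom(P_\lambda,P_\mu)$ lies in cohomological degree $0$ and has graded dimension \eqref{eq:dim}. By unitriangularity the $P_\lambda$ generate $\Tw\cE$. So the homotopy category of $\Tw\cE$ is the perfect derived category of the graded algebra $A'=\bigoplus\Hom(P_\lambda,P_\mu)$. The $P_\lambda$ become the indecomposable projective modules, and $Q$--filtered objects become modules.

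Each $Q_I$ is a quotient of $P_I$ with $Q$--filtered kernel. By the horseshoe lemma, any $Q$--filtered $M$ is a quotient of a projective module with $Q$--filtered kernel. If $M$ is a projective object, this extension splits. Unitriangularity then determines the summands.
\end{proof}

\begin{proposition}\label{prop:closed}
The objects $P_\lambda$, for closed $\lambda\in\Lambda_{2m,m}$, form a category that is $S$--linearly isomorphic to $H^m$.
\end{proposition}

\begin{proof}
We check (H1) and (H2). By Lemma \ref{lem:dots}(a) and centrality, $\Hom(P_\lambda,P_\mu)$ is an $S_{\lambda\mu}$--module. We show by induction on $m$ that it is free of rank one. The degree of the generator is then given by \eqref{eq:dim}.

Write $P_\mu=\Phi_iP_{\mu'}$. If $\lambda$ also has a cup joining $i$ and $i+1$, apply Lemma \ref{lem:dots}(b). Otherwise, let $\lambda'$ be the matching obtained by capping off $\lambda$ at $i,i+1$. The object $\Psi'_iP_\lambda$ is $Q$--filtered by \eqref{eq:Psi}, and it is projective by adjunction. At $q=1$ its multiplicities are those of $P_{\lambda'}$, so it is a shift of $P_{\lambda'}$. Hence, up to a shift,
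\[\Hom(P_\lambda,P_\mu)\cong\Hom(P_{\lambda'},P_{\mu'}).\]
This isomorphism is natural in $P_{\mu'}$, so it intertwines $X_{\hat p}$ with $X_p$. The circles of the two pairs correspond, and (H1) follows.

Let $\mathrm{tr}\colon S_{\lambda\lambda}\to\F$ take the coefficient of the top-degree monomial. We claim that for every $M$ the pairing
\[\Hom(M,P_\lambda)\otimes\Hom(P_\lambda,M)\to\F,\qquad g\otimes f\mapsto\mathrm{tr}(gf),\]
is perfect. By the five lemma we may take $M=Q_I$, and we induct on $m$. Write $P_\lambda=\Phi_iP_{\lambda'}$. By Lemma \ref{lem:cap}, both spaces vanish unless $I=J_\pm$. In that case their elements are uniquely $g=\Phi_i(g')\omega_\pm$ and $f=\pi_\pm\Phi_i(f')$. Then $gf=X_i\Phi_i(g'f')$, so $\mathrm{tr}(gf)=\mathrm{tr}(g'f')$. This proves the claim.

Taking $M=P_\mu$, some $S$--multiple of $1_{\lambda\mu}1_{\mu\lambda}$ is nonzero. This gives (H2).
\end{proof}

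\begin{proof}[Proof of Theorem \ref{thm:alg}]
Compare $\cE$ with $\widetilde\cE=\cB_{2n,n}|_0$. Suppose $\hom(Q_{I'},Q_{\cl J})\neq0$. Strands move downward, so $I'=\cl I$ for some $I$, and the strands on the right platform are horizontal. Thus $\cE$ is the full subcategory of $\widetilde\cE$ on the objects $Q_{\cl I}$, and no other object maps into it.

Discarding the other objects therefore defines a dg functor $\kappa\colon\Tw\widetilde\cE\to\Tw\cE$. Each $M$ has $\kappa M$ as a quotient, and $\hom(M,M')=\hom(\kappa M,M')$ for $M'\in\Tw\cE$. So $\kappa P_{\cl\lambda}$ is projective. Since $d_{\cl\lambda,\cl I}=d_{\lambda I}$, it is isomorphic to $P_\lambda$. The kernel of $P_{\cl\mu}\to\kappa P_{\cl\mu}$ is $Q$--filtered, so
\[\kappa\colon\Hom(P_{\cl\lambda},P_{\cl\mu})\to\Hom(P_\lambda,P_\mu)\]
is surjective.

The source is a morphism space of $H^n$, by Proposition \ref{prop:closed}. The map $\kappa$ kills $X_p$ for $p$ on a platform, and it respects the other $X_p$. The target has dimension \eqref{eq:dim}, so it vanishes when some circle meets one platform twice. Hence $\kappa$ induces a surjection $A^{k,n-k}\to A'$. The dimensions agree, so it is an isomorphism.

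The module $Q_I$ is a quotient of $P_I$. Its composition factors have labels $\lambda$ with $d_{\lambda I}\neq0$, so $\lambda\ge I$. The kernel is filtered by shifts of modules $Q_J$ with $J<I$, each a quotient of $P_J$. Therefore $Q_I=\Delta_I$.

Each nonzero $\Hom(P_\lambda,P_\mu)$ is generated over the $X_p$ by its unique nonzero element of lowest degree. By Lemma \ref{lem:dots}, $\Phi_i$ takes this generator to the corresponding generator, and takes $X_p$ to $X_{\hat p}$. So $\Phi_i$ induces $\phi_i$.

Finally, let $\cP\subset\Tw\cE$ be the full dg subcategory of objects isomorphic to some $P_\lambda$. Its morphism complexes have homology only in cohomological degree $0$. So the dg functors
\[\cE\to\Tw\cE\leftarrow\cP\leftarrow\tau_{\le0}\cP\to H^0\cP\simeq A^{k,n-k}\]
are Morita equivalences. The dg functor $\Phi_i$ acts on every term after the first, and it commutes with the arrows.
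\end{proof}

\section{A spectral sequence from the Chen--Khovanov to the bordered Floer bimodules}\label{sec:mod}

\begin{theorem}\label{thm:main}
Let $T$ be an oriented tangle with $n$ bottom and $n'$ top endpoints. Let $0\le k\le n$ and $k'=k+(n'-n)/2$. There is a bigraded dg bimodule $\cM_T$ over $\cB_{n',k'}$ and $\cB_{n,k}$, free of finite rank over $R$, with the following properties.
\begin{enumerate}
\item $\cM_T|_1$ is quasi-isomorphic to $\cM^{HF}_T$.
\item $\cM_T|_0$ is quasi-isomorphic to $\cM^{Kh}_T$ as a bigraded bimodule, the algebras being identified by Theorem \ref{thm:alg}.
\item Up to bigraded quasi-isomorphism, $\cM_T$ depends only on the isotopy class of $T$. Composition of tangles corresponds to the derived tensor product.
\end{enumerate}
Consequently $\cM_T|_1$ is a filtered model of $\cM^{HF}_T$ with associated graded $\cM^{Kh}_T$. Its spectral sequence, from $H_*(\cM^{Kh}_T)$ to $H_*(\cM^{HF}_T)$, is an invariant of $T$.
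\end{theorem}

We first define $\cM_T$. By Theorem \ref{thm:alg}, $\Phi_i|_0$ is the Chen--Khovanov cup, up to shift. Its right adjoint $\Psi_i|_0$ is therefore the cap. By \eqref{eq:Psi} and Lemma \ref{lem:twist}, $\Theta_i|_0$ is the crossing $\sigma_i$. In particular $\Theta_i|_0$ is an equivalence, and so $\Theta_i$ is an equivalence over $R$. Its inverse is its left adjoint,
\[\Theta_i^{-1}=\Cone(\Id\to\Phi_i\Psi'_i)[-1].\]
Slice a diagram of $T$ into cups, caps and crossings. Let $\cM_T$ be the corresponding composite of the functors $\Phi_i$, $\Psi_i$ and $\Theta_i^{\pm1}$, each shifted as in \cite{CK}.

Invariance rests on the following relations. Once (a), (b) and the first part of (e) are known, the arguments are of the kind usual for spherical twists \cite{AL,CaK}.

\begin{proposition}\label{prop:rel}
The following hold over $R$, where $|i-j|=1$ and $l\ge i+2$.
\begin{enumerate}
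\item[(a)] $\Psi_i\Phi_i\cong\Id\oplus\Id\sh2$ and $\Psi_i\cong\Psi_i'\sh2$.
\item[(b)] $\Psi_i\Phi_j\cong\Id\sh1$.
\item[(c)] $\Theta_i\Phi_i\cong\Phi_i$ and $\Theta_j\Phi_i\cong\Theta_i^{-1}\Phi_j$, up to shifts.
\item[(d)] $\Theta_i\Theta_j\Theta_i\cong\Theta_j\Theta_i\Theta_j$.
\item[(e)] $\Phi_l\Phi_i\cong\Phi_i\Phi_{l-2}$. Cups also commute with distant caps and crossings, and $\Theta_i\Theta_l\cong\Theta_l\Theta_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The functor $\Psi_i\Phi_i$ is represented by $N_i(J,J'_+)\oplus N_i(J,J'_-)\sh1$, with basis elements $\iota(a)$ and $y\iota(a)$. In $N_i$ we have $e\iota(a)=0$ and $h(b)y\iota(a)=0$. So this bimodule splits as $\Id\oplus\Id\sh2$. The first summand is the unit, and the second is generated by $\omega y\pi$.

Projection to the second summand gives a map $\Psi_i\to\Psi_i\Phi_i\Psi'_i\to\Psi_i'\sh2$. On $Q_{J_\pm}$ it sends the generator $\pi_\pm$ to the projection of $\omega_\pm\pi_\pm=\omega y\pi$, which is $1$. On the other $Q_I$ both sides vanish. So the map is invertible.

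(b) The functor $\Psi_i\Phi_{i+1}$ is represented by $N_i(J,J'_+)\oplus N_i(J,J'_-)\sh1$, where now $J'_\pm$ are formed at position $i+1$. For $J'=J$, define an element $\eta_J$ of bidegree $(0,1)$.
\begin{itemize}
\item If $i\notin J$, let $\eta_J$ be the diagram with no moving strand, in the second summand.
\item If $i\in J$, let $\eta_J=\eta'+\eta''$. Here $\eta'$ lies in the first summand, and its only moving strand is a dotted $i+1\to i$. The term $\eta''$ lies in the second summand, and its only moving strand is an undotted $i+2\to i$.
\end{itemize}
These elements are cycles, since $e\eta'=d\eta''$ in $N_i$.

We claim that $\Phi_{i+1}(a)\eta_J=\eta_{J'}\cdot a$ for all $a\in\cB(J,J')$. By Lemma \ref{lem:lift}(a) it suffices to check this at $t=u=1$, when $a$ has one moving strand $p\to p'$. Write $\iota$ and $h$ for the entries of $\Phi_{i+1}$.
\begin{itemize}
\item If $p<i$ or $p'>i$, then $h(a)=0$ and the two sides are the same diagrams.
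\item If $p'<i<p$, then $h(a)$ carries the strand starting at $i+1$ below $i$, so it contributes zero. The other terms agree.
\item If $p=i$, then $h(a)=0$, $\iota(a)\eta'=0$ and $\iota(a)\eta''=\eta_{J'}\cdot a$.
\item If $p'=i$, then $h(a)\eta_J=\eta'\cdot a$ and $\iota(a)\eta_J=\eta''\cdot a$.
\end{itemize}
So $a\mapsto\eta_{J'}\cdot a$ is a bimodule map.

If $i\notin J'$, the first summand is zero. If $i\in J'$, the second summand is an acyclic subcomplex. In both cases the induced map to the other summand is a bijection of bases, as in Lemma \ref{lem:cap}. Hence $\Psi_i\Phi_{i+1}\cong\Id\sh1$. Taking left adjoints and using (a) gives $\Psi_{i+1}\Phi_i\cong\Id\sh1$.

(c) The counit $\Phi_i\Psi_i\Phi_i\to\Phi_i$ is the identity on the first summand in (a). So $\Theta_i\Phi_i\cong\Phi_i\sh2[1]$.

By (b), $\Theta_j\Phi_i$ is the cone of a map $\alpha\colon\Phi_j\sh1\to\Phi_i$ adjoint to an isomorphism $\Id\sh1\to\Psi_j\Phi_i$. Similarly, $\Theta_i^{-1}\Phi_j$ is a shift of the cone of a map $\beta\colon\Phi_j\sh1\to\Phi_i$ adjoint to an isomorphism $\Psi_i'\Phi_j\sh1\to\Id$. By the first adjunction, $\beta=\alpha\circ\Phi_j(z)$ for an endomorphism $z$ of $\Id$ of bidegree $(0,0)$. By the second, $\beta$ is nonzero on every $Q_J$. Hence $z$ is the identity on every $Q_J$. So $z$ is invertible, and the two cones are isomorphic.

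(d) By (c), $\Theta_i\Theta_j\Phi_i$ is a shift of $\Phi_j$. Apply \eqref{eq:conj}.

(e) Let $\iota,h$ and $\bar\iota,\bar h$ be the operations at the two positions. The two insertions commute. A horizontal strand obstructs no other resolution, so $\bar\iota h=h\bar\iota$ and $\iota\bar h=\bar h\iota$. Taking the commutator with $d$ gives $\bar hh=h\bar h$. Moreover each of $h,\bar h$ kills the morphisms $e$ and $y$ of the other position. So $\Phi_l\Phi_i$ and $\Phi_i\Phi_{l-2}$ are the same dg functor.

By adjunction, this equality gives a map $\Phi_i\Psi_{l-2}\to\Psi_l\Phi_i$ compatible with the counits. On $Q_I$, both sides vanish unless $I=J_\pm$ at position $l-2$. In that case the map is adjoint to $\Phi_i(\pi_\pm)$, which is $\pi_\pm$ on each of the two summands. So it is invertible, by Lemma \ref{lem:cap}. Taking cones of the counits gives $\Theta_l\Phi_i\cong\Phi_i\Theta_{l-2}$. The argument with the two positions exchanged is the same. Finally, \eqref{eq:conj} gives $\Theta_l\Theta_i\cong\Theta_i\Theta_l$.
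\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Specialization commutes with composition and with inverses. So (1) follows from Proposition \ref{prop:HF} and (F1), and (2) follows from the construction.

Two sliced diagrams of isotopic tangles are related by a sequence of the following moves (see \cite[Lemma~4.1]{CaK}): cancelling a cup against an adjacent cap, Reidemeister moves, sliding a strand across a cup or cap, and exchanging the heights of distant pieces. By Proposition \ref{prop:rel}(a), taking an adjoint reflects a diagram, up to shift. So the relations for caps follow from those for cups.

Cancellation is (b), sliding is the second part of (c), and exchange of heights is (e). The first Reidemeister move follows from (b) and (c), the second from the invertibility of $\Theta_i$, and the third from (d). Thus the bimodules of the two diagrams are quasi-isomorphic up to a shift.

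By (2) and the invariance of $C_T$, their specializations at $0$ have the same finite-dimensional bigraded homology. If this homology is nonzero, the shift is trivial. If it is zero, both bimodules are acyclic by Lemma \ref{lem:lift}(b). This proves invariance, and compatibility with composition holds by construction. The final assertion follows from \eqref{eq:gr} and Lemma \ref{lem:lift}(b).
\end{proof}

In the next statement, $Kh$ is Khovanov homology over $\F$ in the conventions of Section \ref{sec:Kh}. Its internal grading is opposite to the usual quantum grading.

\begin{corollary}\label{cor:links}
For every link $L$, the module $R\otimes Kh(L)$ carries a differential $\sum_{a+b>0}t^au^bd_{a,b}$, where $d_{a,b}$ has bidegree $(1+a+3b,\,-2a-2b)$. The homotopy type of this complex is an invariant of $L$. The homology of $\bigl(Kh(L),\sum d_{a,b}\bigr)$ is $\widehat{HF}(\Sigma(L))\otimes\F^2$.
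\end{corollary}

\begin{proof}
Take $n=n'=k=0$. Cancel the components of the differential of $\cM_L$ that have coefficient $1$. What remains is $R\otimes Kh(L)$, and the bidegrees are forced. The sutured manifold is $\Sigma(L)$ minus two balls, whose sutured Floer homology is $\widehat{HF}(\Sigma(L))\otimes\F^2$ \cite{Ju}.
\end{proof}

\section{An example}\label{sec:ex}

For $k=1$ the strands algebra has no differential, so the spectral sequence of the algebra collapses. This fails in general.

Take $n=6$, $k=3$, $I=\{4,5,6\}$ and $J=\{1,2,3\}$. Every basis element is admissible, so $\cB(I,J)=W_3$. The unit is the only basis element of lowest internal degree. It therefore gives a nonzero class in $H_*(W_3|_0)=\mathrm{Ext}^*(\Delta_I,\Delta_J)$.

On the other hand, any coloring of three strands gives two of them the same color. Transposing two consecutive strands of that color yields a diagram whose differential is the given coloring of the identity. So $1$ is a boundary in $W_3|_1$, and this algebra is acyclic. Thus the $(I,J)$ summand of the spectral sequence has $E^1\ne0$ and $E^\infty=0$.

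The parameter $u$, which plays no role for $k=1$, is essential here. At $t=1$ and $u=0$, the differential lowers the number of crossings by exactly one. The homology with no crossings is then
\[\F[x_1,x_2,x_3]/(x_j^2+x_j,\ 1+x_1+x_2,\ 1+x_2+x_3),\]
which has rank two. It is spanned by the two alternating colorings.

\end{document}
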